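\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Sampling for Triangle Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many edges a nonadaptive sampling algorithm must keep to estimate the number $T$ of triangles in an $m$-edge graph stream, with relative error $\eps$ and failure probability $\delta$. Let $L=\eps^{-2}\ln(1/\delta)$, and let at most $\Delta_V$ triangles share a vertex and at most $\Delta_E$ share an edge. We show that $O(m((L/T)^{2/3}+L\sqrt{\Delta_V}/T+L\Delta_E/T))$ edges suffice. This removes the logarithmic factors from the bound of Kallaugher and Price and improves its first term by a factor of $L^{1/3}$.

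The new bound is optimal up to a constant whenever $\Delta_V\le T/L$. For larger $\Delta_V$ we also find the optimal bound, provided $\delta$ is constant or $L\le T^{1/10}$. When $T\le m$ our lower bounds hold for all linear sketches, which settles their dependence on $\eps$.

Kallaugher and Price left open whether their bound is optimal on every individual graph among all sampling algorithms. We show that it is not: on some graphs, triangles can be counted from a polynomially smaller sample that contains no triangle at all. Finally, we extend the algorithm to all subgraphs of constant size, and prove it optimal for cliques.
\end{abstract}

\section{Introduction}

Triangle counting is a standard test of what can be learned about a graph from a small summary of its edges. Given a graph with $n$ vertices, $m$ edges and $T$ triangles, the task is to find an \emph{$(\eps,\delta)$ approximation}: a number that is within $\eps T$ of $T$ with probability $1-\delta$.

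We work in three models. An \emph{insertion-only} algorithm reads the edge set $E$ once, in adversarial order. A \emph{linear sketch} stores a random linear function of the indicator vector of $E$, and so also supports deletions. A nonadaptive \emph{sampling} algorithm picks a random set $S$ of vertex pairs in advance, sees $E\cap S$, and is charged $\E|E\cap S|$ samples. A sample is itself a linear sketch, at $O(\log n)$ bits per edge. We measure space in expectation and do not charge for random bits.

Let $\Delta_V$ and $\Delta_E$ bound the number of triangles on one vertex and on one edge. We take $\eps$ and $\delta$ to be below a suitable absolute constant, and write
\[
\ell=\ln(1/\delta),\qquad L=\ell/\eps^2 .
\]

\paragraph{Streaming algorithms for triangle counting.}
The problem goes back to~\cite{BKS02}. It needs $\Omega(m\Delta_E/T)$ space~\cite{BOV13}, so sublinear algorithms must assume something about how triangles overlap. For constant $\eps$ and $\delta$, random coloring uses $O(m(1/\sqrt T+\Delta_E/T))$ samples~\cite{PT12}. Kallaugher and Price~\cite{KP17} introduced $\Delta_V$ and gave a multiscale ``hybrid'' scheme using
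\begin{equation}\label{eq:kp}
O\left(mL\left(\frac1{T^{2/3}}+\frac{\sqrt{\Delta_V}\log T}{T}+\frac{\Delta_E\log T}{T}\right)\right)
\end{equation}
samples. They also showed that $\Omega(m\sqrt{\Delta_V}/T)$ space is necessary. To our knowledge,~\eqref{eq:kp} has remained the best sampling or sketching bound in these parameters.

Kallaugher, Kapralov and Price~\cite{KKP18} proved that linear sketches need $\Omega(m/(\eps T)^{2/3})$ bits. On bounded-degree graphs vertex sampling uses $O(m/(\eps^2T)^{2/3})$ samples, so this left the exponent of $\eps$ open. Without deletions, Jayaram and Kallaugher~\cite{JK21} removed the first term of~\eqref{eq:kp} by sampling adaptively.

\paragraph{Our results.}
We improve all three terms of~\eqref{eq:kp}.

\begin{theorem}[Triangle estimation]\label{thm:main}
Given $\wt T$, $\Delta_V$ and $\Delta_E$, our sampling algorithm keeps
\[
O\left(m\left(\Big(\frac{L}{\wt T}\Big)^{2/3}+\frac{L\sqrt{\Delta_V}}{\wt T}+\frac{L\Delta_E}{\wt T}\right)\right)
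\]
edges in expectation, and returns $T\pm\eps\max(T,\wt T)$ with probability $1-\delta$.
\end{theorem}

Thus it approximates $T$ when $\wt T\le T$, and it detects when $\wt T$ is much too large, as in~\cite[Theorem 1]{KP17}. Once $\Delta_V$ exceeds $T/L$, it can be replaced by $T/L$.

\begin{theorem}[Heavy vertices]\label{thm:heavy}
Suppose $T$ is known up to a constant factor and $L\le T^{1/10}$. Then $O(m(\sqrt{L/T}+L\Delta_E/T))$ samples suffice for an $(\eps,\delta)$ approximation, with no assumption on $\Delta_V$.
\end{theorem}

For any $L$, the median of $O(\ell)$ runs of~\cite{PT12} achieves this with an extra factor $\sqrt\ell$ on the first term.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Paper & Cost divided by $m$ & Model\\ \hline\hline
\cite{PT12} & $O(\sqrt{\ell L/T}+L\Delta_E/T)$ & Sampling\\
\cite{KP17} & $O(L/T^{2/3}+L(\sqrt{\Delta_V}+\Delta_E)\log T/T)$ & Sampling\\
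\cite{JK21} & $O(L(\sqrt{\Delta_V}+\Delta_E)/T)$ & Insertion\\
\cite{KKP18} & $\Omega((\eps T)^{-2/3})$ & Sketching\\ \hline
This work & $\Theta((L/T)^{2/3}+L(\sqrt{\Delta_V}+\Delta_E)/T)$ & Sampling, sketching\\
This work & $\Omega(L(\sqrt{\Delta_V}+\Delta_E)/T)$ & Insertion\\ \hline
\end{tabular}
\caption{Bounds for $\Delta_V\le T/L$ and $T\le m$. Upper bounds count stored edges. Lower bounds count edges for sampling and bits otherwise.}
\end{figure}

\paragraph{Lower bounds.}
Our lower bounds hold even if all parameters are known up to constants.

\begin{definition}\label{dfn:class}
Fix a large absolute constant $C$, and let $n\ge Cm$. A \emph{valid input} for $(m,T,\Delta_V,\Delta_E)$ has at most $Cm$ edges and between $T$ and $CT$ triangles, with at most $C\Delta_V$ on a vertex and $C\Delta_E$ on an edge. With $b=\max(1,T/m)$, the parameters are \emph{admissible} if $b\le\Delta_E$, $b\Delta_E\le\Delta_V$ and $b\Delta_V\le T$.
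\end{definition}

For $T\le m$, admissibility just says $1\le\Delta_E\le\Delta_V\le T$. It is no restriction for denser graphs either (Appendix~\ref{app:admissible}). Put $D_V=\min(\Delta_V,T/L)$, $D_E=\min(\Delta_E,T/L)$, and
\[
p^*=\Big(\frac LT\Big)^{2/3}+\frac{L\sqrt{D_V}}{T}+\frac{LD_E}{T}.
\]
We assume $L\le\min(m,T)$, since at equality $p^*$ is already at least $1$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let the parameters be admissible, and consider algorithms that give an $(\eps,\delta)$ approximation on every valid input.
\begin{enumerate}
\item[(a)] A sampling algorithm needs $\Omega(mp^*)$ samples.
\item[(b)] Suppose $T\le m$ or $L\le m/\Delta_V$. Then a linear sketch needs $\Omega(mp^*)$ bits, and an insertion-only algorithm needs $\Omega(mL(\sqrt{D_V}+D_E)/T)$ bits.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tight}
The sample complexity is $\Theta(mp^*)$ if $\Delta_V\le T/L$, or $L\le T^{1/10}$, or $\delta$ is constant.
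\end{corollary}

Outside these three cases we determine the sample complexity only up to a factor $O(\sqrt\ell)$. Some restriction is necessary: Proposition~\ref{prop:tiny} shows that $O(mp^*)$ samples do not suffice for certain exponentially small $\delta$. Our bounds in bits remain a factor $O(\log n)$ apart.

\paragraph{Instance-optimality.}
Following~\cite{KP17}, an algorithm \emph{solves} a graph $G$ if it returns $T(G')\pm\eps T(G)$ with probability $9/10$ on every relabelled subgraph $G'$ of $G$. It is \emph{triangle-dependent} if its output depends only on the triangles it samples. For constant $\eps$, it is shown in~\cite{KP17} that a triangle-dependent algorithm solving $G$ needs
\begin{equation}\label{eq:inst}
\Omega\left(m\left(\frac1{T^{2/3}}+\frac{\sqrt{\Delta_{V,2\eps}}}{T}+\frac{\Delta_{E,2\eps}}{T}\right)\right)
\end{equation}
samples. Here $\Delta_{V,\eps}$ is the maximum triangle count of a vertex after the heaviest vertices, with total count at most $\eps T$, are set aside, and $\Delta_{E,\eps}$ is the same for edges. Our algorithm solves every $G$ within a constant factor of this expression, with $\eps/4$ in place of $2\eps$ (Appendix~\ref{app:proofmain}).

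It was left open in~\cite{KP17} whether algorithms that are not triangle-dependent can do better. They can, and they can beat both of the first two terms.

\begin{theorem}[Counting without triangles]\label{thm:counter}
Fix $\eps,\eta\in(0,1/2)$. For every large integer $k$ there is a graph $G$ with $m=k^{O(1)}$ edges and
\[
m/T^{2/3}=\Theta(k^{5/3}),\qquad m\sqrt{\Delta_V}/T=\Theta(k^{3/2}),\qquad m\Delta_E/T=\Theta(k),
\]
that is solved with $O(k^{1+\eta})$ samples. With probability $1-o(1)$ the sample contains no triangle. Every sampling algorithm solving $G$ needs $\Omega(k)$ samples, and a triangle-dependent one needs $\Omega(k^{5/3})$.
\end{theorem}

\paragraph{Beyond triangles.}
Let $M$ be the number of copies of a fixed $s$-vertex graph $A$, and let $P_j$ be the number of ordered pairs of copies with exactly $j$ common vertices. Constants may now depend on $s$.

\begin{theorem}[Subgraph estimation]\label{thm:general}
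Given $\wt M$ and $f_1,\dots,f_s$ with $P_j\le f_jM\wt M$, we can find $M\pm\eps\max(M,\wt M)$ with probability $1-\delta$ from
\[
O\Big(m\sum_{j=2}^s\Big((Lf_j)^{2/j}+Lf_j^{\frac1{j-1}}f_1^{1-\frac1{j-1}}\Big)\Big)
\]
samples. Suppose $A=K_s$, $M\le m$, and any $j$ vertices lie in $O(\Delta_j)$ copies, where $M/L\ge\Delta_1\ge\dots\ge\Delta_s=1$. Then this bound with $f_j=\Theta(\Delta_j/M)$ is optimal among sampling algorithms.
\end{theorem}

The corresponding bound of~\cite{KP17} has $Lf_j^{2/j}$ in place of $(Lf_j)^{2/j}$, and an extra factor $\log M$.

\paragraph{Other related work.}
Vertex sampling is classical~\cite{Fra78}. Its minimax error on bounded-degree graphs is studied in~\cite{KW18}, and T\v{e}tek~\cite{Tet21} uses it under a bound on $\Delta_V$ to obtain fast algorithms. Sawettamalya and Yu~\cite{SY26} recently proved an insertion-only bound of $\Omega(\min(m,mn/(\eps^2T)))$ for constant $\delta$ and a range of $T$. That is the closest earlier result to the last term of Theorem~\ref{thm:lower}(b). Sketching lower bounds need not extend to turnstile streams of restricted length~\cite{KP20}. In random-order streams, several passes remove the need to know $T$~\cite{EGLM26}.

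\paragraph{Running time.}
The estimator of Theorem~\ref{thm:main} solves a concave quadratic program on the sampled triangles, which takes polynomial time. For constant $\delta$, a rescaled count is enough. The estimator of Theorem~\ref{thm:heavy} is not efficient.

\section{Overview of Techniques}

\subsection{Triangle Counting Algorithm}
Sample each vertex with probability $q$ and keep the induced subgraph. This costs $q^2m$ edges, and the rescaled triangle count has relative variance of order
\[
\frac{\Delta_V}{Tq}+\frac{\Delta_E}{Tq^2}+\frac1{Tq^3}.
\]
The first term is too large on graphs with hubs, which motivates the hybrid scheme of~\cite{KP17}. We instead take many small samples, each of which is useless alone. Averaging $k$ of them multiplies the cost by $k$ and divides the variance by $k$, so what matters is the product of cost and variance. At $q=1/\sqrt{\Delta_V}$ this product is $O(m(\sqrt{\Delta_V}+\Delta_E)/T)$. The $T^{-2/3}$ term comes only from the constraint $k\ge1$.

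Taking a median would now cost a factor $\ell$, where we can afford only $\ell^{2/3}$. The plain count does not help, because its upper tail is heavy. We therefore give each sampled triangle a weight, and maximize the total weight minus a quadratic penalty on the load of each vertex. Both tails of this estimator are sub-Gaussian. The lower tail is proved by differentiating a Laplace transform, as in Janson's inequality~\cite{Jan90}. The estimator is related in spirit to robust mean estimators~\cite{Cat12,JL16} and to the linear programs used for node privacy~\cite{KNRS13}.

\subsection{Lower Bounds}
We use heavy edges~\cite{BOV13}, hubs and independent triangles~\cite{KP17}, modified so that the triangle count is the sum of at least $L$ hidden bits. For sampling, it remains to bound how many of these bits the sample reveals.

For sketches and independent triangles, we use the three-player game and the Fourier approach of~\cite{KKP18}. The new step is to bound the second moment of the likelihood ratio, in which the bias $\eps$ appears squared. For heavy edges and hubs, Bob queries Alice's memory state many times and reconstructs most of the hidden bits, as in~\cite{DN03}. A direct product theorem~\cite{JPY12} then gives the factor $L$.

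\subsection{Counting Without Triangles}
Take a random tripartite graph with one small part. In any subgraph, the triangle count is determined by the large singular values of the bipartite graph between the two large parts. These are also visible to long odd cycles, so the triangle count is close to a fixed linear combination of longer odd cycle counts. A vertex sample finds many long cycles well before it finds a triangle. We borrow the use of $4$-cycle counts from sparse counting lemmas~\cite{CFZ14}. Cycle counts are used to estimate spectra in~\cite{KV17}.

\appendix

\section{Algorithm}

\subsection{Definitions}
Write $T_v$ and $T_e$ for the number of triangles on a vertex $v$ and an edge $e$. We describe the algorithm in the setting of Theorem~\ref{thm:general}. For triangles,
\[
P_1\le\sum_vT_v^2\le3T\Delta_V,\qquad P_2\le\sum_eT_e^2\le3T\Delta_E,\qquad P_3=T.
\]
So Theorem~\ref{thm:main} is the case $\wt M=\wt T$ and $(f_1,f_2,f_3)=(3\Delta_V,3\Delta_E,1)/\wt T$.

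\subsection{Sampling}
Put $g_j=Lf_j$ and
\[
p=\max_{2\le j\le s}\max\big\{g_j^{2/j},\ (g_jg_1^{j-2})^{1/(j-1)}\big\}.
\]
If $p>1/4$, keep the whole graph. Otherwise let
\[
\alpha=\max(g_1,\sqrt p),\qquad k=\lfloor\alpha^2/p\rfloor\ge1,\qquad q=\alpha/k\le2p/\alpha\le1.
\]
Draw independent vertex sets $V_1,\dots,V_k$, each containing every vertex independently with probability $q$. Keep an edge if some $V_i$ contains both its ends.

\subsection{Final Output}\label{app:output}
Consider a finite family of nonempty sets $t$, with repetitions allowed, and values $Y_t\ge0$. For any weights $(w_t)$, write $w(v)=\sum_{t\ni v}w_t$. Define
\begin{equation}\label{eq:phi}
\Phi(\theta)=\max\Big\{\sum_tw_t-\frac12\sum_vw(v)^2\ :\ 0\le w_t\le\theta Y_t\text{ for all }t\Big\}.
\end{equation}
The algorithm uses the ground set $V\times[k]$. For each copy $a$ of $A$ and each $i\in[k]$, the family has the set $t=V(a)\times\{i\}$, with $Y_t=\ind[V(a)\subseteq V_i]/(kq^s)$. Sets with $Y_t=0$ do not affect $\Phi$, so it can be computed from the sample. The output is $\Phi(\theta)/\theta$ for $\theta=\ell/(\eps\wt M)$.

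\section{Analysis}

Let $(\xi_v)$ be independent random variables with finitely many values. Suppose that every $t$ has at most $s$ elements and that $Y_t$ is a function of $(\xi_v)_{v\in t}$. Put
\[
\mu=\sum_t\E Y_t,\qquad \Sigma=\sum_v\E\,Y(v)^2 .
\]

\subsection{Upper Tail}
Let $Z(w)=\sum_{\mathcal M}\prod_{t\in\mathcal M}w_t$, where $\mathcal M$ ranges over subfamilies of pairwise disjoint sets.

\begin{lemma}\label{lem:upper}
We always have $e^{\Phi(\theta)}\le Z(\theta Y)$. Consequently $\E e^{\Phi(\theta)}\le e^{\theta\mu}$.
\end{lemma}
\begin{proof}
The derivative $Z_t=\partial Z/\partial w_t$ is the same sum taken over the sets disjoint from $t$. For $w\ge0$,
\[
Z\le Z_t\prod_{t'\cap t\ne\emptyset}(1+w_{t'})\le Z_t\exp\Big(\sum_{v\in t}w(v)\Big).
\]
Hence, for $x\ge0$,
\[
\frac{d}{dx}\ln Z(xw)\ge\sum_tw_t\Big(1-x\sum_{v\in t}w(v)\Big)=\sum_tw_t-x\sum_vw(v)^2 .
\]
Integrating over $[0,1]$ shows that $\ln Z(w)$ is at least the objective in~\eqref{eq:phi}. As $Z$ is increasing, the first claim follows. Disjoint sets have independent values, so $\E Z(\theta Y)=Z(\theta\E Y)\le e^{\theta\mu}$.
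\end{proof}

\subsection{Lower Tail}
\begin{lemma}\label{lem:lower}
$\E e^{-\Phi(\theta)}\le\exp(-\theta\mu+e^s\theta^2\Sigma)$.
\end{lemma}
\begin{proof}
For a set $U$, let $\Phi_U$ be the optimum when all sets meeting $U$ get weight zero. It is independent of $(\xi_v)_{v\in U}$. Zeroing these weights lowers the objective by at most $\sum_{v\in U}(w(v)-w(v)^2/2)$. Therefore
\begin{equation}\label{eq:influence}
\Phi_U\le\Phi\le\Phi_U+\min\Big\{\frac{|U|}2,\ \theta\sum_{v\in U}Y(v)\Big\}.
\end{equation}

The function $\Phi$ is concave and Lipschitz in $\theta$. Let $\Phi'$ be its right derivative, and let $d_t=\sum_{v\in t}Y(v)$. Take an optimal $w$, and add $hY_t$ to $w_t$ whenever $\theta d_t<1$. The result is feasible for $\theta+h$. Since $\sum_{v\in t}w(v)\le\theta d_t$, letting $h\to0$ gives $\Phi'\ge\sum_tY_t(1-\theta d_t)_+$. By~\eqref{eq:influence} and the inequality $(1-x)_+e^{-x}\ge1-2x$,
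\[
\Phi'e^{-\Phi}\ge\sum_tY_t(1-2\theta d_t)e^{-\Phi_t}.
\]
Let $g(\theta)=\E e^{-\Phi}$. Independence and~\eqref{eq:influence} give $\E[Y_te^{-\Phi_t}]\ge g\,\E Y_t$, and also
\[
\E[Y_tY_{t'}e^{-\Phi_t}]\le\E[Y_tY_{t'}]\,\E e^{-\Phi_{t\cup t'}}\le e^sg\,\E[Y_tY_{t'}].
\]
Because $\sum_tY_td_t=\sum_vY(v)^2$, we obtain $-g'\ge(\mu-2e^s\theta\Sigma)g$. Now integrate from $g(0)=1$.
\end{proof}

By Markov's inequality, each side of
\begin{equation}\label{eq:conc}
\mu-e^s\theta\Sigma-\ell/\theta\ \le\ \Phi(\theta)/\theta\ \le\ \mu+\ell/\theta
\end{equation}
fails with probability at most $\delta$.

\subsection{Proof of the Upper Bounds}\label{app:proofmain}
\begin{proof}[Proof of Theorem~\ref{thm:main} and the upper bound in Theorem~\ref{thm:general}]
We have $kq^2=\alpha^2/k\in[p,2p]$, so at most $2pm$ edges are kept in expectation. Also $kq=\alpha\ge g_1$, and for $j\ge2$,
\[
kq^j=\frac{(kq^2)^{j-1}}{\alpha^{j-2}}\ge\min\Big\{p^{j/2},\ \frac{p^{j-1}}{g_1^{j-2}}\Big\}\ge g_j .
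\]
For the family of Appendix~\ref{app:output}, $\mu=M$ and
\[
\Sigma=\sum_{j=1}^s\frac{jP_j}{kq^j}\le\frac{s^2M\wt M}{L}.
\]
By~\eqref{eq:conc}, the error is at most $\eps\wt M+s^2e^s\eps M$ with probability $1-2\delta$. Rescaling $\eps$ and $\delta$ changes $L$ by a constant factor.
\end{proof}

The upper tail did not use the overlap bounds, and removing sets from the family can only decrease $\Phi$. So we may discard any $\eps\wt T/2$ triangles in the analysis, at that additive cost, and require the overlap bounds only of the rest. Taking $\wt T=T(G)$ shows that the algorithm solves $G$ with $\Delta_{V,\eps/4}$ and $\Delta_{E,\eps/4}$ in place of $\Delta_V$ and $\Delta_E$.

\section{Heavy Vertices}

We first recall~\cite{PT12}. Color the vertices uniformly with $k$ colors, keep the monochromatic edges, and multiply the triangle count by $k^2$. Triangles that share at most one vertex are uncorrelated, so the variance is at most $k^2T+k\sum_eT_e^2$. Chebyshev's inequality and a median give the sampling rate
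\begin{equation}\label{eq:pt}
O\big(\ell/(\eps\sqrt T)+L\Delta_E/T\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
If $\Delta_E\ge\sqrt T$, then~\eqref{eq:pt} suffices, so assume $\Delta_E<\sqrt T$. In this proof $T$ is a known upper bound on the true count $T(G)$, larger than any fixed constant. It is enough to achieve error $O(\eps T)$ and failure probability $O(\delta)$ when $L=O(T^{1/10})$. Let
\[
k=\big\lfloor\min\{\sqrt{T/L},\ T/(L\Delta_E)\}\big\rfloor=\Omega(T^{2/5}).
\]

\emph{Sampling.} Each vertex draws a uniform color in $[k]$, is \emph{marked} with probability $k^{-1/2}$, and \emph{points} to each other vertex with probability $k^{-1/2}$, all independently. Keep an edge if its ends have the same color, or both are marked, or one is marked and points to the other. The rate is at most $4/k$.

\emph{Output.} Let $j_0=10\ell/\ln T$. For vertex sets $B\subseteq U$ with $|B|\le j_0$, take the triangles $t$ with $|t\cap U|\le1$, and represent each by the set $t\setminus U$. If $t\cap B=\emptyset$, let $Y_t=k^2\ind[t\text{ is monochromatic}]$. If $t\cap B=\{h\}$, let $Y_t$ be $k^2$ times the indicator that the other two vertices are marked and point to $h$. Given the draws of $U$, each $Y_t$ has mean $1$ and depends only on the draws of $t\setminus U$. Let $\Phi_{B,U}$ be~\eqref{eq:phi} for this family with $\theta=\ell/(\eps T)$. Output $\max_{B,U}\Phi_{B,U}/\theta$.

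\emph{Upper tail.} Fix $B$, and note that the value $Y_t$ does not depend on $U$. By Lemma~\ref{lem:upper}, $\max_Ue^{\Phi_{B,U}}\le\sum_{\mathcal M}\prod_{t\in\mathcal M}\theta Y_t$, where $\mathcal M$ ranges over the sets of triangles that form a disjoint subfamily for some $U$. Conditioning on the draws of that $U$ shows that the term for $\mathcal M$ has mean $\theta^{|\mathcal M|}$. So the sum has mean at most $e^{\theta T(G)}$. Only vertices in triangles matter, which leaves $(3T+1)^{j_0}=e^{O(\ell)}$ choices of $B$. Hence the output is at most $T(G)+O(\ell/\theta)=T(G)+O(\eps T)$ with probability $1-\delta$.

\emph{Lower tail.} Take $U=\{v:T_v>T/L\}$, so $|U|\le3L$. At most $|U|^2\Delta_E=O(T^{7/10})\le\eps T$ triangles are left out of the family. Order $U$, and let $B$ consist of its vertices that repeat an earlier color. Then
\[
\Pr[|B|\ge j]\le(|U|^2/k)^j\le T^{-j/10},
\]
so $|B|\le j_0$ with probability $1-\delta$. Condition on such draws of $U$.

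Up to a factor $2$, we can bound $\Sigma$ separately for the two kinds of triangle. Let $t,t'$ share a vertex $v\notin U$.
\begin{itemize}
\item Suppose both avoid $B$. If they contain different vertices of $U$, these have different colors and $Y_tY_{t'}=0$. Otherwise $\E Y_tY_{t'}=k^{|t\cap t'|-1}$. As $T_v\le T/L$, these pairs contribute $O(T^2/L+kT\Delta_E+k^2T)$.
\item Suppose both meet $B$. Then $\E Y_tY_{t'}$ is $k^2$, $k$ or $\sqrt k$ when they share three, two or one vertices. At most $|B|\Delta_E$ such triangles contain $v$, and $|B|=O(\sqrt k)$. These pairs contribute $O(kT\Delta_E+k^2T)$.
\end{itemize}
Thus $\Sigma=O(T^2/L)$. By~\eqref{eq:conc}, $\Phi_{B,U}/\theta\ge T(G)-O(\eps T)$ with probability $1-\delta$.
\end{proof}

\section{Sampling Lower Bounds}

\subsection{Admissible Parameters}\label{app:admissible}
Every graph has $\Delta_E\ge3T/m$ and $\Delta_V\le\min(m,T)$. This gives the first and third conditions of Definition~\ref{dfn:class}. The second can fail only if $b>1$. In that case, writing $d_v$ for the degree of $v$,
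\[
9T^2/m\le\sum_eT_e^2\le\sum_vd_vT_v\le2m\Delta_V=2T\Delta_V/b .
\]
So lowering $\Delta_E$ to $\Delta_V/b$ makes the parameters admissible. The upper bounds remain true with this value, because Theorem~\ref{thm:main} and~\eqref{eq:pt} use $\Delta_E$ only to bound $\sum_eT_e^2$. We need Theorem~\ref{thm:heavy} only if $T/L<\Delta_V\le m$. Then $\Delta_V/b\ge T/L^2\ge\sqrt T$, and~\eqref{eq:pt} suffices.

\subsection{Hidden Bits}
Sizes below are rounded up to integers, which affects only constants. We add $T/b^3$ disjoint copies of $K_{b,b,b}$ and a matching of size $m$ to every instance, and relabel the vertices at random. An algorithm with $\E|S|=p\binom n2$ then takes at least $pm$ samples, so it suffices to bound $p$. We condition on $|S|\le2p\binom n2$, which at most doubles $\delta$.

The following lemma is a form of the usual lower bound for estimating a mean~\cite{CEG95}.

\begin{lemma}\label{lem:bits}
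Let $r\ge L$ and $rw\ge T$. For $z\in\{0,1\}^r$, let $G_z$ be a random valid input with $T_0+w|\{j:z_j=0\}|$ triangles, where $T_0$ is fixed. Suppose that $S$ and the relabelling determine a set $R\subseteq[r]$ such that, given them, the law of the sample depends only on $(z_j)_{j\in R}$. Then $\E|R|=\Omega(L)$.
\end{lemma}
\begin{proof}
Let $\gamma=4C\eps$. Draw the $z_j$ independently, all with mean $\frac12+\gamma$ or all with mean $\frac12-\gamma$. By Hoeffding's inequality, their average is within $\gamma/2$ of its mean with probability $1-\delta$. The algorithm estimates this average within $\gamma/4$, so it distinguishes the two cases with error $O(\delta)$. The Kullback--Leibler divergence between its two views is therefore $\Omega(\ell)$. By data processing, it is also $O(\gamma^2\E|R|)$.
\end{proof}

We encode bits as parities. Take a base graph with a label $y_e\in\{0,1\}$ on each edge and a size $b_u$ for each vertex, equal to $1$ unless stated. Its \emph{lift} replaces $u$ by the \emph{cell} $\{u\}\times\{0,1\}\times[b_u]$. It joins $(u,a,i)$ to $(v,a',i')$ when $uv$ is a base edge and $a\oplus a'=y_{uv}$. A base triangle $uvw$ gives $2b_ub_vb_w$ triangles if its labels have even sum, and none otherwise. A base edge is \emph{probed} if $S$ contains a pair between its two cells. The sample depends only on the labels of probed edges.

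We will also use the following consequence of Cauchy--Schwarz. For independent $U_1,\dots,U_j$ with $j\ge3$ and $U_{j+1}=U_1$,
\begin{equation}\label{eq:trace}
\E\prod_{i=1}^j|h_i(U_i,U_{i+1})|\le\prod_{i=1}^j\big(\E\,h_i(U_i,U_{i+1})^2\big)^{1/2}.
\end{equation}

The next three subsections prove Theorem~\ref{thm:lower}(a). Note that $D_E\ge b$, because $L\le T/b$.

\subsection{Heavy Edges}
Take $T/(b^2D_E)$ disjoint copies of $K_{b,b,D_E}$. Number the $r\ge T/D_E\ge L$ edges that join the first two parts, and include edge $j$ only if $z_j=0$. There are $O(T/b)=O(m)$ edges. An edge lies in $O(D_E)$ triangles and a vertex in $O(bD_E)=O(\Delta_V)$, so the input is valid. Let $R$ be the set of numbered edges in $S$. Then $\E|R|=O(rp)$, and Lemma~\ref{lem:bits} gives $p=\Omega(LD_E/T)$.

\subsection{Hubs}
If $D_V<b^2$, the previous bound already dominates $L\sqrt{D_V}/T$. Otherwise take $T/(bD_V)$ disjoint groups. A group has $d=D_V/b^2$ disjoint base edges $a_ia_i'$, with label $0$ and ends of size $b$. It also has $b$ hubs of size $1$, each adjacent to all the $a_i$ and $a_i'$. There are $r\ge T/D_V\ge L$ hubs in total. For a hub $h$, draw the labels $y_{ha_i}$ independently and uniformly, and set $y_{ha_i'}=y_{ha_i}\oplus z_h$.

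The lift has $O(T/b)$ edges, $O(b)$ triangles on an edge and $O(D_V)$ on a vertex. Hub $h$ contributes $2db^2$ triangles if $z_h=0$, and none otherwise.

Put $h$ in $R$ if both $ha_i$ and $ha_i'$ are probed for some $i$. For any other hub, the probed labels are independent and uniform whatever $z_h$ is. Condition on $S$ and the position of the cell of $h$. Let $\rho$ be the fraction of other vertices that $S$ joins to this cell. Then $h\in R$ with probability at most
\[
\min(1,4db^2\rho^2)\le2b\sqrt d\,\rho .
\]
Since $\E\rho=O(p)$, we get $\E|R|=O(r\sqrt{D_V}\,p)$. Hence $p=\Omega(L\sqrt{D_V}/T)$.

\subsection{Independent Triangles}
If $L>T/b^3$, then $(L/T)^{2/3}\le Lb/T\le LD_E/T$ and we are done. Otherwise take $r=T/b^3$ disjoint base triangles with vertices of size $b$. Label triangle $j$ uniformly subject to having parity $z_j$, and put $j$ in $R$ if all three of its edges are probed. The lift is a valid input.

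Suppose the $6b$ vertices of a lifted triangle were placed independently. Each base edge would be probed with probability $O(b^2p)$. By~\eqref{eq:trace}, all three would be probed with probability $O(b^3p^{3/2})$. Conditioning on distinct positions costs at most a factor $2$, since $n\ge Cb^2$. So $\E|R|=O(Tp^{3/2})$, and $p=\Omega((L/T)^{2/3})$. This proves Theorem~\ref{thm:lower}(a). With Theorems~\ref{thm:main} and~\ref{thm:heavy} and with~\eqref{eq:pt}, it gives Corollary~\ref{cor:tight}.

\subsection{Cliques}
We prove the lower bound in Theorem~\ref{thm:general}. Pad with $M$ disjoint copies of $K_s$, and apply Lemma~\ref{lem:bits} to copies of $K_s$. To \emph{extend} a graph by $\Delta_j$ is to add $\Delta_j$ disjoint copies of $K_{s-j}$, each fully joined to it. For $j=2$, take $M/\Delta_2$ disjoint edges, extend each by $\Delta_2$, and let $z$ decide which are present. This gives $p=\Omega(L\Delta_2/M)$.

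For $j\ge3$ we lift a labelled $K_j$ with the gadget of~\cite{CFI92}. The cell of $u$ consists of the even-weight binary vectors $\sigma_u$ indexed by the base edges at $u$. Join $\sigma_u$ to $\sigma_v$ when $\sigma_u(uv)\oplus\sigma_v(uv)=y_{uv}$. The linear map from $(\sigma_u)_u$ to $y$ has as its image the vectors of even weight. So the gadget has a fixed positive number of $j$-cliques if $y$ is even, and none otherwise. Extend each gadget by $\Delta_j$, and label it uniformly subject to its parity. The parity is hidden unless all base edges are probed.

First take $M/\Delta_j$ disjoint gadgets, one for each bit. By~\eqref{eq:trace} on a Hamilton cycle, a bit is revealed with probability $O(p^{j/2})$. So $p=\Omega((L\Delta_j/M)^{2/j})$.

Next take $M/\Delta_1$ groups, one for each bit. A group has $d=\Delta_1/\Delta_j$ gadgets with the same parity that share one cell. As for hubs, its bit is revealed with probability at most $\E\min(1,O(d\rho^{j-1}))=O(d^{1/(j-1)}p)$. So $p=\Omega((L\Delta_1/M)\,d^{-1/(j-1)})$, which is the second term of the bound.

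Both instances have $O(M)$ edges. A vertex lies in $O(\Delta_1)$ copies. A set of $i\ge2$ vertices of a copy determines its gadget, so it lies in $O(\Delta_j)$ copies if $i\le j$, and in $O(1)$ copies if $i>j$.\qed

\subsection{Very Small Failure Probability}
\begin{proposition}\label{prop:tiny}
Fix a small constant $\eps$. Let $m\ge T$, $\Delta_E=1$, $\Delta_V=d\le T^{1/3}$, and $\ell=KT/d$, where $K\le d^{1/4}$ exceeds a large constant. For large enough $n$, a sampling algorithm needs $\Omega(mK/\sqrt d)=\Omega(\sqrt K\,mp^*)$ samples.
\end{proposition}
\begin{proof}
We use the construction of~\cite{RS78}. Choose $d$ numbers in $[T/d]$ with no three-term arithmetic progression. Numbers with ternary digits $0$ and $1$ suffice. For each chosen $a$ and each $x\in[T/d]$, put a triangle on $(x,x+a,x+2a)$ in a tripartite graph. This graph has $O(T/d)$ vertices and exactly $T$ triangles, which are edge-disjoint.

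Label triangle $j$ uniformly subject to having parity $z_j$, and lift. Draw the $z_j$ independently, all with mean $1/4$ or all with mean $3/4$. The algorithm distinguishes these cases with error $O(\delta)$. Split the $n$ vertices into fixed cells of two, and place the base vertices in random distinct cells. If at most $\rho$ base triangles are fully probed, the two conditional error probabilities sum to at least $3^{-\rho}$.

Suppose that $|S|\le pn^2$, where $p=cK/\sqrt d$ for a small constant $c$. Let $J=\lfloor cK\rfloor$. Let $\Gamma$ be the graph on cells in which two cells are adjacent if $S$ joins them. A set $W$ of at least half the cells has degrees at most $D=\Theta(pn)$. For $x\in W$, let $N(x)$ be its neighborhood in $W$, padded to size $D$ with private dummy elements. Put $\sigma_{xy}=|N(x)\cap N(y)|/|N(x)\cup N(y)|$. Its average over $W^2$ is $O(p)$.

We now use min-hashing~\cite{Bro97}. In each of $J$ independent rounds, order all elements at random, give them random bits, and give $x$ the bit of the first element of $N(x)$. Let $W_0$ and $W_1$ be the cells that receive only zeros and only ones. Then $\Pr[x\in W_0,\,y\in W_1]=4^{-J}(1-\sigma_{xy})^J$. Since $Jp\le c^2$, we have $\E|W_0||W_1|\ge4^{-J}|W|^2/2$. The number $Q$ of $\Gamma$-triangles in $W_0\times W_1\times W$ satisfies
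\[
\E Q\le4^{-J}\sum_{(x,y)\in\Gamma[W]}2D\sigma_{xy}(1-\sigma_{xy})^J\le4^{-J}\cdot\frac{2|W|D^2}{J}.
\]
So some outcome has $|W_0||W_1|-QJ|W|/(8D^2)\ge4^{-J}|W|^2/4$. For this outcome, $W_0$ and $W_1$ have density $\Omega(4^{-J})$, and the triangle density on $W_0\times W_1\times W$ is $O(p^2/J)$.

With probability $e^{-O(JT/d)}$, the three parts of the base graph land in $W_0$, $W_1$ and $W$. Given this, with probability at least $1/2$ only $O(Tp^2/J)$ triangles are fully probed. The error is therefore at least $\exp(-O(JT/d+Tp^2/J))=\exp(-O(c\ell))$. For small $c$ this is a contradiction.
\end{proof}

\section{Sketching and Streaming Lower Bounds}

We prove Theorem~\ref{thm:lower}(b). Let $c$ bound the expected size of the algorithm's state on every subgraph of a valid input. Its random bits are public.

It suffices to treat $T\le m$. Indeed, suppose $T>m$ and $L\le m/\Delta_V$. Replacing every vertex by $b$ copies gives a reduction from the admissible parameters $(m/b^2,T/b^3,\Delta_V/b^2,\Delta_E/b)$, which have as many edges as triangles. Before and after, the minima in $D_V$ and $D_E$ are attained by their first arguments, and each term of $mp^*$ is unchanged. From now on $T\le m$, and the last player adds $T$ disjoint triangles to the input.

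\subsection{Independent Triangles}
Let $N=4m$, and fix a permutation $\tau$ of $[N]$ whose set of fixed points is $[T]$. Draw independent uniform permutations $\pi_1,\pi_2,\pi_3$ of three copies of $[N]$. The $i$th base edges of the three players are
\[
(\pi_1(i),\pi_2(i)),\qquad(\pi_2(i),\pi_3(i)),\qquad(\pi_3(i),\pi_1(\tau(i))).
\]
They form a triangle exactly when $i\le T$. Player $e$ has labels $x_e\in\{0,1\}^N$ and sends the sketch of the lift of its edges. A referee adds the sketches.

Let $\gamma=16\eps$, and let $\chi_I(x)=(-1)^{\sum_{i\in I}x_i}$. In the \emph{null} case all labels are uniform. In the \emph{planted} case they have density
\[
\prod_{i\le T}\big(1+\gamma(-1)^{x_{1,i}+x_{2,i}+x_{3,i}}\big)=\sum_{I\subseteq[T]}\gamma^{|I|}\prod_e\chi_I(x_e).
\]
The triangle counts are $T+2\,\mathrm{Bin}(T,\frac12)$ and $T+2\,\mathrm{Bin}(T,\frac{1+\gamma}2)$. Replace any message longer than $12c$ bits by a failure symbol, so that there are at most $2^{c'}$ messages, where $c'=12c+2$. The referee accepts if no message fails and the estimate exceeds $(2+\gamma/2)T$.

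By Hoeffding's inequality and $T\ge L$, the referee accepts with probability at most $2\delta$ in the null case, and at least $3/4-2\delta\ge1/2$ in the planted case. Let $\Lambda$ be the likelihood ratio of the messages, given the permutations and the random bits. Cauchy--Schwarz gives
\begin{equation}\label{eq:test}
1/4\le2\delta\,\E_{\rm null}\Lambda^2 .
\end{equation}

Fix the random bits. Given the permutations, let $\Pi_e$ be conditional expectation on the message of player $e$. It is an orthogonal projection on functions of $x_e$. Its symmetric matrix $K_e(I,I')=\langle\chi_I,\Pi_e\chi_{I'}\rangle$ depends on only two permutations, and $\sum_{I'}K_e(I,I')^2=K_e(I,I)\le1$.

We have $\Lambda=\sum_{I\subseteq[T]}\gamma^{|I|}\prod_e\Pi_e\chi_I$. Write $\|\cdot\|$ for the $L^2$ norm over the permutations. Then
\begin{align}
\E\Lambda^2&=\sum_{I,I'\subseteq[T]}\gamma^{|I|+|I'|}\,\E\prod_eK_e(I,I')
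\le\sum_{I\subseteq[T]}\gamma^{2|I|}\sum_{I'}\prod_e\|K_e(I,I')\|\notag\\
&\le\sum_{I\subseteq[T]}\gamma^{2|I|}\prod_e\big(\E K_e(I,I)\big)^{1/2}.\label{eq:chi}
\end{align}
The first inequality uses~\eqref{eq:trace} and $2\gamma^{|I|+|I'|}\le\gamma^{2|I|}+\gamma^{2|I'|}$. The second uses Cauchy--Schwarz in $I'$.

For $0<\rho\le1$, the hypercontractive inequality~\cite{OD14} states that $\sum_I\rho^{|I|}\widehat\phi(I)^2\le\|\phi\|_{1+\rho}^2$. Apply it to the conditional density $\phi$ of $x_e$ given a message of probability $\beta$. The right side is $\beta^{-2\rho/(1+\rho)}$. Averaging over messages and using concavity gives $\sum_I\rho^{|I|}K_e(I,I)\le4^{c'\rho}$. With $\rho=\min(1,j/c')$, this shows that
\[
\sum_{I\subseteq[N],\,|I|=j}K_e(I,I)\le\big(4\max(1,c'/j)\big)^j .
\]
A player's graph does not reveal the order of its edges, so $\E K_e(I,I)$ depends only on $j=|I|$. It is thus at most $(4c'/N)^j$ for $j\le c'$, and at most $4^j/\binom Nj$ for $j>c'$. Substituting into~\eqref{eq:chi},
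\[
\E\Lambda^2\le\exp\big(\gamma^2T(4c'/N)^{3/2}\big)+\sum_{j\ge1}(4\gamma^2T/N)^j .
\]
The last sum is at most $1$. Now~\eqref{eq:test} gives $c'=\Omega(m(L/T)^{2/3})$. The same holds for $c$, because $m(L/T)^{2/3}\ge L$ exceeds a large constant.

\subsection{Heavy Edges and Hubs}
We use three results on public-coin one-way communication. In the first two, Alice holds $x\in\{0,1\}^N$, and Bob must find a bit $z$ with probability $2/3$.
\begin{itemize}
\item If Bob holds $i$ and $z=x_i$, they need $\Omega(N)$ bits~\cite{KNR99}.
\item If Bob holds $d\le N/4$ disjoint pairs $ii'$ and the bits $w_{ii'}=x_i\oplus x_{i'}\oplus z$, they need $\Omega(N/\sqrt d)$ bits~\cite{GKKRW07}.
\item There is a constant $c_1>0$ with the following property. If a relation needs $Q$ bits at error $1/3$, and $Q$ exceeds an absolute constant, then solving $r$ instances together with probability $2^{-c_1r}$ needs $\Omega(rQ)$ bits~\cite[Theorem 1.1]{JPY12}.
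\end{itemize}
Let $d=D_E$ for the first problem and $d=D_V$ for the second. Let $N=C_1dm/T$, where the constant $C_1$ is large enough for the third result to apply.

For any bit $u$ of Bob's choice, each problem gives a lifted graph with $2d$ triangles if $z=u$, and none otherwise. In the first, Alice holds $N$ disjoint base edges labelled by $x$. Bob joins $d$ new vertices to both ends of edge $i$, using labels $0$ and $u$. In the second, Alice holds a star with $N$ edges labelled by $x$. Bob adds the edges $ii'$ with labels $w_{ii'}\oplus u$.

Take $r=\lfloor c_0L\rfloor$ instances, for a small constant $c_0$, and make $\lceil T/(rd)\rceil$ disjoint copies of each graph. Since $rd\le T$, the union is a valid input. Alice runs the algorithm on her edges and sends its state. Bob finishes the run once for every $u\in\{0,1\}^r$. For each $u$ he obtains an estimate of the Hamming distance $\operatorname{dist}(z,u)$ that has error at most $C_2\eps r$ with probability $1-\delta$, for a constant $C_2$.

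Call $z'$ \emph{consistent} if the estimates are within $C_2\eps r$ of $\operatorname{dist}(z',u)$ for all but a $2\delta$ fraction of $u$. By Markov's inequality, with probability at least $1/4$, both $z$ is consistent and the message has at most $4c$ bits.

Fix $\eta\in(0,1/2)$ with binary entropy at most $c_1/2$. Suppose two consistent strings differ in $h\ge\eta r$ places. For random $u$, the difference of their distances to $u$ is a sum of $h$ independent signs. By the standard lower bound on binomial tails, it exceeds $2C_2\eps r$ with probability at least
\[
\Omega\big(\exp(-O(C_2^2\eps^2r/\eta))\big)=\Omega(\sqrt\delta)>4\delta
\]
when $c_0$, $\eps$ and $\delta$ are small. This contradicts consistency.

So Bob can pick any consistent string, and then guess uniformly among the strings within distance $\eta r$ of it. He finds $z$ with probability at least $\frac14 2^{-c_1r/2}\ge2^{-c_1r}$. The first problem now gives $c=\Omega(rN)=\Omega(mLD_E/T)$. The second gives $c=\Omega(rN/\sqrt d)=\Omega(mL\sqrt{D_V}/T)$. Linear sketches are insertion-only algorithms, so this completes Theorem~\ref{thm:lower}(b).\qed

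\section{Counting Without Sampling Triangles}

We prove Theorem~\ref{thm:counter}. Constants may depend on $\eps$ and $\eta$, and $k\to\infty$.

\subsection{The Graph}
Let $N=k^{40}$ and $D=N/k$. Take parts $X,Y,Z$ with $|X|=|Y|=N$ and $|Z|=D$. Join each pair from different parts independently with probability $1/k$. By Chernoff bounds, with probability $1-o(1)$, all degrees into each part and all codegrees in a third part are within a factor $1+o(1)$ of their means. Hence
\[
m=\Theta(kD^2),\qquad T=(1+o(1))D^3/k,\qquad\Delta_V=\Theta(D^2/k),\qquad\Delta_E=\Theta(D/k),
\]
which gives the three stated ratios. The vertices of $Z$ have nearly equal triangle counts, so $\Delta_{V,2\eps}=\Theta(\Delta_V)$ too.

The triangle-dependent lower bound is~\eqref{eq:inst}. Deleting the edges at $Z$ destroys all triangles, so any algorithm must sample one of them with constant probability. They form an $O(1/k)$ fraction of the edges, so under a random relabelling this takes $\Omega(k)$ samples.

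Give each part the uniform probability measure, and view kernels on $X\times Y$ as operators. Write $\|\cdot\|_{S_j}$ for the $\ell_j$ norm of the singular values. For any kernel $H$,
\[
\|H\|_{S_4}^4=\E_{x,x',y,y'}H(x,y)H(x,y')H(x',y)H(x',y').
\]
Let $\nu$ be $k$ times the edge indicator of $G$, and put $\omega(x,x',y,y')=\E_z\,\nu(z,x)\nu(z,x')\nu(z,y)\nu(z,y')$. With probability $1-o(1)$,
\begin{equation}\label{eq:pseudo}
\|\nu|_{X\times Y}-1\|_{\rm op}\le k^{-8}\qquad\text{and}\qquad\E_{x,x',y,y'}|\omega-1|\le k^{-5}.
\end{equation}
For the first bound, only tuples with $x=x'$ or $y=y'$ contribute to the mean of $\|\nu-1\|_{S_4}^4$, which is therefore at most $2k^4/N$. For the second, on all other tuples $\omega$ has mean $1$ and variance at most $k^4/D$, and always $\omega\le k^4$. Both bounds follow by Markov's inequality.

\subsection{Triangles from Longer Cycles}
Let $G'$ be any subgraph of $G$, and let $f\le\nu$ be $k$ times its edge indicator. Let $F$ be the operator with kernel $f|_{X\times Y}$. Put $u_z=f(z,\cdot)|_X$, $v_z=f(z,\cdot)|_Y$, and
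\[
\tau_i=\E_z\langle u_z,F(F^*F)^iv_z\rangle .
\]
Then $T(G')=\tau_0D^3/k$. Fix $a=\lceil1/\eta\rceil$.

\begin{lemma}\label{lem:cycles}
There is a constant $J$ such that, for large $k$ and every $G'$,
\[
\Big|\sum_{i=0}^J(-1)^i\binom Ji\tau_{ai}\Big|\le\frac\eps2 .
\]
\end{lemma}
\begin{proof}
The sum equals $\E_z\langle u_z,Hv_z\rangle$, where $H=F(I-(F^*F)^a)^J$. The rows and columns of $f$ have mean at most $2$, so $H$ has entries $O(k)$. Let $H_z(x,y)=\sqrt{\nu(z,x)}\,H(x,y)\sqrt{\nu(z,y)}$. Since $\nu$ takes only the values $0$ and $k$,
\[
|\langle u_z,Hv_z\rangle|=\frac1k|\langle u_z,H_zv_z\rangle|\le2\|H_z\|_{S_4}.
\]
The average of $\|H_z\|_{S_4}^4$ over $z$ is the four-cycle average of $H$ weighted by $\omega$. By~\eqref{eq:pseudo}, it is at most $\|H\|_{S_4}^4+O(1/k)$. So it remains to make $\|H\|_{S_4}$ small.

The singular values $\sigma$ of $F$ are at most $\|\nu|_{X\times Y}\|_{\rm op}\le1+k^{-8}$, and $\sum\sigma^2=\E f^2\le2k$. Let $Q$ be the part of $F$ with singular values above $1/k$. It has rank at most $2k^3$. Also $Q=FBF$ for an operator $B$ of norm at most $k$. Rows and columns of $f$ have norm at most $\sqrt{2k}$, so $|Q(x,y)|\le2k^2$. The entrywise square $Q^{\circ2}$ thus has rank at most $4k^6$ and entries at most $4k^4$, which gives $\|Q^{\circ2}\|_{S_1}\le8k^7$.

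Put $W=\sum_{\sigma>1/k}\sigma^2=\E Q^{\circ2}=\E fQ$. By Cauchy--Schwarz and~\eqref{eq:pseudo},
\[
W^2\le\E\nu\cdot\E\,\nu Q^{\circ2}\le2\big(W+k^{-8}\cdot8k^7\big),
\]
so $W\le3$. Let $\beta_J=\max_{0\le\sigma\le1}\sigma^2(1-\sigma^{2a})^{4J}$. Splitting the singular values at $1/k$,
\[
\|H\|_{S_4}^4=\sum\sigma^4(1-\sigma^{2a})^{4J}\le3\beta_J+o(1).
\]
As $\beta_J\to0$ when $J\to\infty$, a large constant $J$ suffices.
\end{proof}

\subsection{The Algorithm}
Let $K=k^{\eta/2}$. Sample each vertex with probability $q=K/D$ and keep the induced subgraph. In expectation it has $O(K^2k)=O(k^{1+\eta})$ edges and $O(K^3/k)=o(1)$ triangles. For $h=2i+3$, let $\widehat\tau_i$ be $k/K^h$ times the number of $h$-cycles in the sample. The output is
\[
\frac{D^3}k\sum_{i=1}^J(-1)^{i+1}\binom Ji\widehat\tau_{ai}.
\]
This does not require knowing the parts. By Lemma~\ref{lem:cycles}, the following finishes the proof.

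\begin{lemma}
With probability $1-o(1)$ over $G$, the following holds uniformly over subgraphs $G'$ and $a\le i\le aJ$: with probability $1-o(1)$ over the sample, $\widehat\tau_i=\tau_i\pm o(1)$.
\end{lemma}
\begin{proof}
Every odd cycle meets $Z$. In expectation, $G$ has $O(D^h/k^2)$ cycles of length $h$ with two or more vertices in $Z$. Their mean contribution to $\widehat\tau_i$ is $O(1/k)$, and it is only smaller in $G'$. By Markov's inequality we may ignore them.

The remaining cycles have one vertex in $Z$. Their contribution has mean $k/D^h$ times their number in $G'$. On the other hand, $\tau_i$ is $k/D^h$ times the number of closed walks $z,x_0,y_0,\dots,x_i,y_i$ in $G'$. Each cycle gives exactly one such walk. By the degree bounds, only $O(D^{h-1})$ walks repeat a vertex. So the mean is $\tau_i-O(k/D)$.

For every $G'$, the variance is at most
\[
\frac{k^2}{K^{2h}}\sum_{C,C'}q^{|V(C)\cup V(C')|},
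\]
where the sum is over intersecting pairs of such cycles in $G$. There are $O(1)$ overlap patterns. Consider one with $v\ge1$ common vertices, of which $\zeta\le1$ are in $Z$, and $e$ common edges. Its expected contribution over $G$ is of order at most
\[
\frac{k^2}{K^{2h}}\cdot N^{2h-v}k^{-(2-\zeta)}\cdot k^{-(2h-e)}\cdot q^{2h-v}=K^{-v}k^{\zeta+e-v}.
\]
If $C\ne C'$, the common edges form a forest, so $e\le v-1$ and this is at most $1/K$. If $C=C'$, it equals $k/K^h$, which is at most $1/K$ because $h\ge2a+3$. By Markov's inequality, with probability $1-o(1)$ over $G$, the variance is $o(1)$ for all $G'$ at once. Chebyshev's inequality completes the proof.
\end{proof}

\end{document}
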